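# Locally isohedral tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note shows that a tiling of Euclidean $d$-space is isohedral once the first $Cd$ coronas of its tiles are pairwise congruent. The constant $C$ is absolute, the tiles may have any compact shape, and the linear order is optimal. We also treat tilings with several classes of coronas and tilings of spheres.

## 1 Introduction

### 1.1 Results

We begin with the Local Theorem for tilings. It is due to Dolbilin and Schattschneider [9], following the criterion of Delone, Dolbilin, Shtogrin and Galiulin [5] for point sets. For the version with several classes see [6, 8].

**Theorem 1.1 (Local Theorem).** *Let $\mathcal T$ be a tiling. Suppose that $N(j)=N(j+1)<\infty$ and that $S_j(P)=S_{j+1}(P)$ for every tile $P$. Then the symmetry group of $\mathcal T$ has exactly $N(j)$ orbits on the tiles.*

Here a *tiling* of $\mathbb E^d$, $\mathbb S^d$ or $\mathbb H^d$, $d\ge2$, is a locally finite cover by nonempty compact sets with disjoint interiors, each the closure of its interior. Two tiles are *adjacent* if they intersect. The *$k$-th corona* $C_k(P)$ consists of the tiles reached from $P$ in at most $k$ steps between adjacent tiles. We write $N(k)$ for the number of congruence classes of pairs $(P,C_k(P))$, and $S_k(P)$ for the symmetry group of such a pair. A tiling is *isohedral* if its symmetry group is transitive on the tiles.

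Theorem 1.1 is a discrete counterpart of Singer's criterion for local homogeneity [14]. It shows that $N(k)=1$ forces isohedrality when $k$ exceeds the length of every subgroup chain in $S_0(P)$. That length depends on the tile and can be arbitrarily large. So the basic quantitative question is: *can the number of coronas be bounded in terms of the dimension alone?*

One corona suffices for edge-to-edge tilings of the plane by convex polygons [13]. Engel [10] showed that one corona does not suffice in $\mathbb E^3$. For $d\ge 4$ we know of no earlier bound depending only on $d$, even for face-to-face tilings by convex polytopes. Our main result answers the question in every dimension.

**Theorem 1.2 (Locally isohedral tilings are isohedral).** *There is an absolute constant $C$ with the following property. If a tiling of $\mathbb E^d$ satisfies $N(k)\le m$ for some $k\ge Cm(m+d)$, then its symmetry group has at most $m$ orbits on the tiles. In particular, $N(k)=1$ for some $k\ge C(d+1)$ implies that the tiling is isohedral.*

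The linear dependence on $d$ uses the classification of finite simple groups. Without it, our proof shows that $k\ge5d^2+3d+2$ suffices when $m=1$.

The parallel question for Delone sets, with metric balls in place of coronas, is studied in [1, 7, 8]. Bounds for Delone sets do not give Theorem 1.2. When the tiles are thin, a ball whose radius is the diameter of a tile can meet tiles arbitrarily many steps away.

Theorem 1.2 gives a growth bound that does not involve the shapes of the tiles. If there are infinitely many orbits of tiles, then $N(k)\ge c\min\{\sqrt k,\,k/d\}$ for all $k$, with an absolute $c>0$. It also determines the order of the optimal number of coronas.

**Corollary 1.3.** *Let $k(d)$ be the least $k$ such that $N(k)=1$ implies isohedrality for all tilings of $\mathbb E^d$. Then*
$$d-1\le k(d)\le C(d+1).$$
*The lower bound already holds for face-to-face tilings by convex polytopes.*

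We do not determine the exact value of $k(d)$. For the other geometries we have the following.

**Theorem 1.4.** *There is an absolute constant $C'$ such that a tiling of $\mathbb S^d$ is isohedral if its tiles have finite symmetry groups and $N(k)=1$ for some $k\ge C'd^3$.*

**Proposition 1.5.** *For every $k$ there is a non-isohedral edge-to-edge tiling of $\mathbb H^2$ by convex polygons with $N(k)=1$.*

The exceptional behavior of hyperbolic space is remarked on, for Delone sets, in [1]. We include an explicit tiling to show that Theorem 1.2 does not extend to it.

### 1.2 How the proof goes

#### 1.2.1 Small rotations

Call an isometry of Euclidean space *small* if its linear part is at operator distance less than $1/2$ from the identity. Let $B_k(P)$ be the group generated by the small elements of $S_k(P)$. The main step is a "no small rotations" statement.

**Proposition 1.6.** *Let $\mathcal T$ be a tiling of $\mathbb E^d$, let $r=2m-1$, and suppose that $N(j)=N(j+r)\le m$. Let $P$ be a tile with $S_j(P)$ finite. If $B_{j+r}(P)$ is normal in $S_j(P)$, then it is trivial.*

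Normality makes the small rotations canonical, so that local congruences transport them from tile to tile. This use of normal subgroups of neighboring stabilizers is familiar from Thompson–Wielandt theorems for graphs [15]. Here it shows that the small rotations of nearby tiles generate a discrete group, although they need not be symmetries of the tiling. By Bieberbach's lemma they commute, so their axes meet. Brouwer's fixed point theorem then shows that countably many axes cover $\mathbb E^d$.

#### 1.2.2 Bounding the chain

A form of Jordan's theorem provides an abelian normal subgroup modulo which all subgroup chains have length $O(d)$. This gives the normality required in Proposition 1.6 at a controlled level. Once the small rotations are gone, the abelian part has order at most $4^d$, and Theorem 1.1 applies.

### 1.3 Organization of the paper

Section 2 collects preliminaries. Proposition 1.6 is proved in Section 3, and the form of Jordan's theorem in Section 4. Theorems 1.2 and 1.4 are proved in Sections 5 and 6. Sections 7 and 8 contain the examples.

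## 2 Preliminaries on tilings and isometries

### 2.1 Local congruences

Let $\delta$ be the distance in the adjacency graph of the tiles. This graph is connected, since the space is connected and the tiling is locally finite.

**Definition 2.1.** An isometry $g$ is a *$k$-congruence at $P$* if $gP$ is a tile and $gC_k(P)=C_k(gP)$. We then say that $P$ and $gP$ lie in the same *$k$-class*.

Such a $g$ preserves chains of adjacent tiles inside $C_k(P)$, and $g^{-1}$ preserves those inside $C_k(gP)$. Hence
$$g\text{ is a $(k-r)$-congruence at }Q\quad\text{whenever }\delta(P,Q)\le r\le k.\tag{2.1}$$
In particular $N(k)$ is nondecreasing, the groups $S_k(P)$ decrease, and $g$ conjugates $S_i(P)$ to $S_i(gP)$ for all $i\le k$. If $N(j)=N(j+r)<\infty$, then the $j$-classes and the $(j+r)$-classes coincide.

We recall the short proof of the Local Theorem, since our tiles are general.

*Proof of Theorem 1.1.* Let $g$ be a $j$-congruence at $P$. Choose a $(j+1)$-congruence $h$ at $P$ with $hP=gP$. Then $h^{-1}g\in S_j(P)=S_{j+1}(P)$, so $g$ is a $(j+1)$-congruence at $P$. By (2.1) it is a $j$-congruence at each adjacent tile, and by induction at every tile. The same holds for $g^{-1}$. Thus $g$ is a symmetry of $\mathcal T$, and the orbits are the $j$-classes. ∎

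Suppose that a tiling of $\mathbb E^d$ has $N(0)<\infty$, and let $D$ bound the diameters of the tiles. The circumcenter of a tile $P$ is fixed by $S_0(P)$ and lies within distance $D$ of every point of $P$.

**Lemma 2.2.** *If a tiling of $\mathbb E^d$ satisfies $N(k)\le m$ for some $k>md$, then $S_{md}(P)$ is finite for every $P$.*

*Proof.* Let $E_j(P)$ be the affine hull of the circumcenters of the tiles in $C_j(P)$. For $j\le k$, its dimension depends only on the $k$-class of $P$. The sum of these dimensions over the classes is nondecreasing in $j$ and at most $md$. So for some $j\le md$ we have $E_j(P)=E_{j+1}(P)$ for all $P$.

For adjacent $P,Q$ this gives $E_j(Q)\subset E_{j+1}(P)=E_j(P)$. Hence $E_j(P)$ does not depend on $P$. It contains all circumcenters, so it equals $\mathbb E^d$. Thus $S_j(P)$ permutes a finite set that affinely spans $\mathbb E^d$, and is finite. ∎

### 2.2 Small isometries

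The next lemma is the classical commutator argument of Frobenius and Bieberbach; compare [2].

**Lemma 2.3.** *Let $g,h$ be small elements of a discrete group of isometries of $\mathbb E^n$. If $g$ has a fixed point, then $gh=hg$.*

*Proof.* Choose the origin so that $g=U$ is linear. Put $h_0=h$ and $h_{i+1}=gh_ig^{-1}h_i^{-1}$, and write $h_i(x)=V_ix+b_i$. Then
$$\|V_{i+1}-I\|\le2\|U-I\|\,\|V_i-I\|,\qquad b_{i+1}=UV_i(I-U^{-1})V_i^{-1}b_i .$$
So all $h_i$ are small and $h_i\to1$. By discreteness some $h_i$ equals $1$. It remains to show that if $h_{i+1}$ commutes with $g$, then so does $h_i$.

In that case $g'=h_igh_i^{-1}=h_{i+1}^{-1}g$ commutes with $g$. Let $W_\lambda\subset\mathbb C^n$ be the eigenspaces of $U$. Since $U$ commutes with $V_iUV_i^{-1}$, the space $\mathbb C^n$ is the sum of the spaces $W_\lambda\cap V_iW_\mu$. These vanish for $\lambda\ne\mu$, because $V_i$ is small and cannot take a unit vector to an orthogonal one. Hence $g$ and $g'$ have the same linear part.

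Moreover $g'$ has a fixed point and preserves $\operatorname{Fix}(g)$. It therefore fixes the projection of that point to $\operatorname{Fix}(g)$. Thus $g'=g$. ∎

**Lemma 2.4.** *In a finite abelian group $A\le O(n)$, the small elements generate a subgroup of index at most $4^n$.*

*Proof.* In a suitable orthonormal basis, the elements of $A$ consist of $p$ rotation blocks and $n-2p$ diagonal signs. Divide the circle into $13$ equal arcs, each shorter than $1/2$. If two elements have the same signs and their angles lie in the same arcs, their quotient is small. So the index is at most $13^p2^{n-2p}\le4^n$. ∎

### 2.3 Chains of subgroups

For a finite group $G$, let $\ell(G)$ be the largest number of strict inclusions in a chain of subgroups. It does not increase on passing to subgroups or quotients. We have
$$\ell(G)\le\log_2|G|,\qquad \ell(G)\le\ell(H)+\ell(G/H)\quad\text{for }H\trianglelefteq G .$$
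By [3], $\ell(\operatorname{Sym}_s)\le 3s/2$.

## 3 Proof of Proposition 1.6

Until the end of Lemma 3.1 the tiling may be Euclidean or spherical. We regard isometries of $\mathbb S^d$ as elements of $O(d+1)$. Assume that
$$N(j)=N(j+r)<\infty,\qquad S_j(P)\text{ is finite},\qquad B_{j+r}(P)\trianglelefteq S_j(P).\tag{3.1}$$
Let $\mathcal O$ be the $j$-class of $P$, which is also its $(j+r)$-class. Write $B(Q)=B_{j+r}(Q)$ for $Q\in\mathcal O$.

Conjugating by a $(j+r)$-congruence shows that (3.1) holds at every $Q\in\mathcal O$. A $j$-congruence $w$ at $Q$ is an element of $S_j(Q)$ followed by a $(j+r)$-congruence. Therefore
$$wB(Q)w^{-1}=B(wQ)\quad\text{for every $j$-congruence $w$ at }Q\in\mathcal O.\tag{3.2}$$

**Lemma 3.1.** *Assume (3.1). Let $\mathcal P$ be a finite set of tiles that meets $\mathcal O$, any two of which are joined by a chain of at most $r$ steps inside $\mathcal P$. Let $\Gamma$ be generated by the groups $B(Q)$, $Q\in\mathcal P\cap\mathcal O$. Then every element of $\Gamma$ is a $j$-congruence at every tile of $\mathcal P$, and $\Gamma$ is finite and abelian.*

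*Proof.* We use induction on word length. Suppose that $w$ is a $j$-congruence at every tile of $\mathcal P$, and let $g\in B(Q)$ with $Q\in\mathcal P\cap\mathcal O$. By (3.2),
$$g':=wgw^{-1}\in B(wQ)\le S_{j+r}(wQ).$$
The members of $w\mathcal P$ are tiles. Isometries preserve intersections, so they all lie within $r$ steps of $wQ$. By (2.1), $g'$ is a $j$-congruence at each of them. Hence $wg=g'w$ is a $j$-congruence at every tile of $\mathcal P$.

Fix $Q\in\mathcal P\cap\mathcal O$. The $\Gamma$-orbit of $Q$ consists of tiles, so it is locally finite. The stabilizer of $Q$ in $\Gamma$ lies in the finite group $S_j(Q)$. Thus $\Gamma$ is discrete. It is generated by finitely many small elements of finite order, and these commute by Lemma 2.3. ∎

*Proof of Proposition 1.6.* We first show that every tile is within $m-1$ steps of $\mathcal O$. If one tile of a $j$-class has a neighbor in a second $j$-class, then every tile of the first class does. This follows from $N(j)=N(j+1)$ and (2.1). So paths in the quotient graph of $j$-classes lift from any starting tile. That graph is connected and has at most $m$ vertices, which proves the claim.

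For $Q\in\mathcal O$, let $F(Q)$ be the fixed affine subspace of $B(Q)$. It contains the circumcenter of $Q$. The orthogonal projection $\pi_Q$ onto $F(Q)$ is the average of the elements of $B(Q)$.

For $x\in\mathbb E^d$, let $\mathcal O_x$ be the set of tiles of $\mathcal O$ within $m-1$ steps of some tile containing $x$. Any two members of $\mathcal O_x$ are at most $2m-1=r$ steps apart. Applying Lemma 3.1 to a shortest chain between them shows that their groups commute. Hence the projections $\pi_Q$, $Q\in\mathcal O_x$, commute, and their product takes values in
$$F_x:=\bigcap_{Q\in\mathcal O_x}F(Q).$$
In particular $F_x$ is nonempty. It is therefore the intersection of at most $d$ of these subspaces, say $F(Q_1),\dots,F(Q_s)$. Put $c_x=\pi_{Q_1}\cdots\pi_{Q_s}(x)\in F_x$. Projections are $1$-Lipschitz, and the circumcenter of $Q_i$ is within $mD$ of $x$. So
$$|c_x-x|\le\sum_{i=1}^s|\pi_{Q_i}(x)-x|\le dmD .$$

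Choose an open ball $U_x$ centered at $x$, of radius at most $1$, that meets only tiles containing $x$. Let $(\rho_x)$ be a locally finite partition of unity subordinate to $(U_x)$, and define
$$\varphi(y)=\sum_x\rho_x(y)\,c_x .$$
This map is continuous, and $|\varphi(y)-y|\le R:=dmD+1$. It is surjective. Indeed, for any $z$, the map $y\mapsto z+y-\varphi(y)$ sends the closed $R$-ball about $z$ to itself, and so has a fixed point by Brouwer's theorem.

Given $y$, choose a tile $T\ni y$ and a tile $Q\in\mathcal O$ with $\delta(T,Q)\le m-1$. If $\rho_x(y)>0$, then $T$ meets $U_x$ and so contains $x$. Then $Q\in\mathcal O_x$ and $c_x\in F(Q)$. It follows that $\varphi(y)\in F(Q)$. We conclude that
$$\mathbb E^d=\bigcup_{Q\in\mathcal O}F(Q).$$
This union is countable, so some $F(Q)$ equals $\mathbb E^d$. Then $B(Q)$ is trivial, and so is its conjugate $B(P)$. ∎

## 4 Subgroup chains in finite linear groups

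We need a version of Jordan's theorem that bounds the length of the quotient. The reduction below is the usual one for bounding its order; compare [4].

**Lemma 4.1.** *There are an absolute constant $C_1$ and integers*
$$L(n)\le\min\{C_1n,\ n^2\log_25\}$$
*with the following property. Every finite $G\le O(n)$ has an abelian normal subgroup $A$ that commutes with all small elements of $G$ and satisfies $\ell(G/A)\le L(n)$.*

We use the following consequence of the classification of finite simple groups. *If a nonabelian finite simple group $T$ has a nontrivial complex projective representation of degree $e$, then*
$$\ell(\operatorname{Aut}T)=O(e).\tag{4.1}$$
To see this, we may ignore finitely many groups. For $T=\operatorname{Alt}_s$ with $s\ge9$, we have $e\ge s-2$ by [11, Proposition 5.3.7], and $\operatorname{Aut}T=\operatorname{Sym}_s$. For $T$ of Lie type of rank $t$ over $\mathbb F_q$, the Landazuri–Seitz bounds [12] give $e\ge q^{ct}$ with an absolute $c>0$. Since $|\operatorname{Aut}T|\le q^{O(t^2)}$, we get $\log|\operatorname{Aut}T|=O(\log^2e)$.

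*Proof of Lemma 4.1.* For the quadratic bound, let $A$ be generated by the small elements of $G$. It is normal, and it is abelian by Lemma 2.3. Representatives of distinct cosets are at operator distance at least $1/2$. Comparing volumes of balls in the space of matrices gives $|G/A|\le5^{n^2}$.

We turn to the linear bound.

*Step 1: primitive groups.* Let $H\le GL_e(\mathbb C)$ be finite, irreducible and primitive, with center $Z$. We claim that $\ell(H/Z)=O(e)$. By Clifford's theorem, $\mathbb C^e$ is isotypic for every normal subgroup of $H$. In particular, abelian normal subgroups lie in $Z$.

Let $F$ be the Fitting subgroup of $H$ and $E$ the product of its components. The generalized Fitting subgroup $FE$ contains its centralizer, so $C_H(F)\cap C_H(E)=Z$. It suffices to bound the lengths of $H/C_H(F)$ and $H/C_H(E)$.

The center of $F$ is $Z$. Also $F$ has nilpotency class at most $2$. Otherwise the next-to-last nontrivial term of its lower central series would be abelian, normal in $H$ and noncentral. So every $g\in F\setminus Z$ is conjugate to $\zeta g$ for a scalar $\zeta\ne1$, and has trace zero. Representatives of $F/Z$ are then linearly independent matrices, which gives $|F/Z|\le e^2$.

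The group $F/Z$ has at most $2\log_2e$ generators. The automorphisms of $F$ that are trivial on both $Z$ and $F/Z$ form the group $\operatorname{Hom}(F/Z,Z)$, of order at most $e^2$. Hence
$$|H/C_H(F)|\le e^{2+4\log_2e},$$
and this group has length $O(e)$.

The group $E$ is a central product of quasisimple groups, with simple quotients $T_1,\dots,T_s$. An irreducible $E$-submodule of $\mathbb C^e$ is faithful. It is therefore a tensor product of nontrivial projective representations of the $T_i$, of degrees $e_i\ge2$. Thus $\sum e_i\le\prod e_i\le e$.

Since $E$ is perfect, $H/C_H(E)$ embeds in $\operatorname{Aut}(T_1\times\dots\times T_s)$. The latter is an extension of $\prod\operatorname{Aut}T_i$ by a subgroup of $\operatorname{Sym}_s$. By (4.1) its length is $O(e)$. This proves the claim.

*Step 2: the general case.* Choose an orthogonal decomposition $\mathbb C^n=V_1\oplus\dots\oplus V_s$ into nonzero subspaces permuted by $G$, with $s$ maximal. Let $H_i\le GL(V_i)$ be the group induced by the stabilizer of $V_i$.

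Each $H_i$ is irreducible, since otherwise we could split $V_i$ and its $G$-translates further. It is also primitive. Indeed, a system of imprimitivity is orthogonal for some invariant Hermitian form, and by irreducibility that form is a multiple of the given one. Such a system would again contradict maximality.

Let $A$ consist of the elements of $G$ that act as a scalar on every $V_i$. This is an abelian normal subgroup. A small element cannot move $V_i$ to an orthogonal subspace, so it preserves every $V_i$ and commutes with $A$.

Let $G_0$ be the kernel of the action of $G$ on the set of summands. Then $G_0/A$ embeds in $\prod H_i/Z(H_i)$, and $G/G_0$ embeds in $\operatorname{Sym}_s$. Step 1 gives
$$\ell(G/A)\le\tfrac32s+\sum_i O(\dim V_i)=O(n).\qquad∎$$

## 5 Proof of Theorem 1.2

Put $L=L(d)$ and $r=2m-1$, and set
$$J=md+(m+L)r,\qquad K=J+m(L+2d+1).$$
By Lemma 4.1, $K=O(m(m+d))$. We assume $N(K)\le m$ and prove that there are at most $m$ orbits.

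**Lemma 5.1.** *Every tile $P$ satisfies $\ell(S_J(P))\le L+2d$.*

*Proof.* Write $S_j=S_j(P)$. By Lemma 2.2, $G=S_{md}$ is finite. We regard it as a subgroup of $O(d)$ and take $A\le G$ from Lemma 4.1.

Divide $[md,J]$ into $m+L$ intervals of length $r$. The function $N$ increases on at most $m-1$ of them. The group $AS_j$ decreases on at most $L$ of them. So some interval $[j,j+r]$ satisfies
$$N(j)=N(j+r),\qquad AS_j=AS_{j+r}.$$
The second equality gives $S_j=(A\cap S_j)S_{j+r}$. Now $A$ centralizes $B_{j+r}(P)$, and $S_{j+r}$ normalizes it. Hence $B_{j+r}(P)$ is normal in $S_j$. By Proposition 1.6 it is trivial.

Thus $S_J$ has no small element other than the identity. Lemma 2.4 gives $|A\cap S_J|\le4^d$. Since $S_J/(A\cap S_J)$ embeds in $G/A$, the lemma follows. ∎

*Proof of Theorem 1.2.* Choose one tile in each $K$-class. Among the $m(L+2d+1)$ indices $J\le j<K$, at most $m-1$ have $N(j)<N(j+1)$. By Lemma 5.1, at most $m(L+2d)$ have $S_j(P)\ne S_{j+1}(P)$ for one of the chosen tiles.

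So some index $j$ has neither property. Conjugating by $K$-congruences gives $S_j(P)=S_{j+1}(P)$ for every tile. By Theorem 1.1 there are $N(j)\le m$ orbits. ∎

For $m=1$ we have $K=2L+3d+2$. The elementary bound in Lemma 4.1 therefore gives $K\le5d^2+3d+2$, as stated in the introduction.

## 6 Proof of Theorem 1.4

On the sphere we cannot exclude small rotations. We show instead that they extend to symmetries of the tiling.

Put $n=d+1$, $L=L(n)$, $r=2n^2$ and $K=(L+1)r+L+2n+1=O(d^3)$. Assume $N(K)=1$. Fix a tile $P$, and take $A\le S_0(P)$ from Lemma 4.1. As in Lemma 5.1, there is $j\le Lr$ with $AS_j(P)=AS_{j+r}(P)$. Hence (3.1) holds, with $\mathcal O=\mathcal T$.

Let $\Gamma_i(Q)$ be generated by the groups $B(Q')$ with $Q'\in C_i(Q)$. For $i\le n^2$, Lemma 3.1 applies to $C_i(Q)$. So $\Gamma_i(Q)$ is finite and abelian, and its elements take $Q$ to tiles. By (2.1) and (3.2), a $K$-congruence $g$ at $Q$ conjugates $\Gamma_i(Q)$ to $\Gamma_i(gQ)$ for all $i\le r$.

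**Lemma 6.1.** *The group $\Gamma_{n^2}(Q)$ does not depend on $Q$.*

*Proof.* For $i\le n$, let $\mathcal A_i(Q)$ be the complex linear span of $\Gamma_i(Q)$ in the matrix algebra. It is a simultaneously diagonalizable algebra. Its dimension lies between $1$ and $n$ and does not depend on $Q$. So $\mathcal A_i(Q)=\mathcal A_{i+1}(Q)$ for some $i<n$ and all $Q$.

As in Lemma 2.2, this algebra is the same at adjacent tiles, and hence at all tiles. Call it $\mathcal A\cong\mathbb C^q$, where $q\le n$. It contains every $B(Q)$. Each $K$-congruence normalizes $\mathcal A$, and so acts on $\mathcal A^\times=(\mathbb C^\times)^q$ by a permutation matrix.

Fix $Q$. For each $Q'\in C_1(Q)$ choose a $K$-congruence taking $Q$ to $Q'$, using the identity when $Q'=Q$. Let $\Sigma$ be the set of the resulting permutation matrices. Let $\Lambda_i$ be the $\mathbb Z$-span of the products of at most $i$ elements of $\Sigma$, and let $\Lambda=\bigcup\Lambda_i$. Writing $\mathcal A^\times$ additively, we have $\Gamma_{i+1}(Q)=\sum_{\sigma\in\Sigma}\sigma\Gamma_i(Q)$ for $i\le n^2$. Hence
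$$\Gamma_i(Q)=\Lambda_iB(Q)\qquad(i\le n^2+1).$$

The group $\Lambda$ is free abelian of rank at most $n^2$. For each prime $p$, the images of the $\Lambda_i$ in $\Lambda/p\Lambda$ increase strictly until they become stationary. So $\Lambda_{n^2}+p\Lambda=\Lambda$ for every $p$. Since $\Lambda$ is finitely generated, $\Lambda_{n^2}=\Lambda$.

It follows that $\Gamma_{n^2+1}(Q)=\Gamma_{n^2}(Q)$. This group contains $\Gamma_{n^2}(Q')$ for every $Q'$ adjacent to $Q$. The lemma follows by symmetry and connectedness. ∎

*Proof of Theorem 1.4.* The common group of Lemma 6.1 takes every tile to a tile, so it consists of symmetries of $\mathcal T$. Hence $B(P)\le S_i(P)$ for all $i$.

For $i\ge j+r$, the groups $A\cap S_i(P)$ lie between $A\cap B(P)$ and $A\cap S_{j+r}(P)$. By Lemma 2.4, the index between these two groups is at most $4^n$. So the chain $S_i(P)$, $i\ge j+r$, has at most $L+2n$ strict inclusions. Thus $S_i(P)=S_{i+1}(P)$ for some $i<K$, and Theorem 1.1 applies. ∎

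## 7 Proof of Corollary 1.3

The upper bound is Theorem 1.2. For the lower bound we use a polytopal version of the layered constructions of Engel [10] and of Baburin et al. [1]. Put $n=d-1$.

Cut the strip $\mathbb R\times[0,5]$ along the zigzag through the points $(a,2)$ and $(a+\frac13,3)$, $a\in\mathbb Z$. Add the vertical segments from $(a,0)$ to $(a,2)$, and from $(a+\frac13,3)$ to $(a+\frac13,5)$. This gives two layers of convex pentagons, exchanged by a point reflection.

The product with the unit cube tiling of $\mathbb R^{n-1}$ is a face-to-face tiling of the slab $\mathbb R^n\times[0,5]$. It induces cubical grids on the bottom and the top, with vertex sets $\mathbb Z^n$ and $\mathbb Z^n+e_1/3$. Applying signed permutations of the coordinates gives, for each $v=\pm e_i$, a slab of *type $v$* whose top grid is shifted by $v/3$.

Stack slabs of types $v_t$, $t\in\mathbb Z$, so that the grids match. Take $v_t=\varepsilon_te_{i(t)}$, where $i(t)\equiv t \pmod n$, and $\varepsilon_t=1$ for $t\ge0$ and $\varepsilon_t=-1$ for $t<0$. The result is a face-to-face tiling by congruent convex polytopes.

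An $(n-1)$-th corona lies in $2n-1$ consecutive layers, and hence in $n$ consecutive slabs. A point reflection reverses the order of the slabs, preserves their types and exchanges lower and upper layers. So, to compare two coronas, we may assume that both central tiles lie in lower layers.

Any $n$ consecutive types form an orthonormal basis of signed coordinate vectors. A signed permutation and a translation therefore match the two groups of slabs and the two central tiles. Thus $N(d-2)=1$.

The longest edges of a tile are the vertical ones. So a symmetry of the tiling permutes the horizontal facets and the slabs, and acts on the indices by $t\mapsto\pm t+c$. The vector $v_t/3$ is the unique shortest horizontal displacement from the bottom grid of slab $t$ to its top grid. Hence symmetries preserve the set of pairs $\{t,t+n\}$ with $v_{t+n}=-v_t$. This set is finite and nonempty, so $c$ is bounded. The tiling is therefore not isohedral. ∎

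## 8 Proof of Proposition 1.5

We may assume $k\ge1$. Put $M=2k+3$ and $\nu=2^M$.

*The tile.* Take the regular right-angled $2\nu$-gon with center $O$ and sides $a_0,b_0,a_1,b_1,\dots$ in cyclic order, indexed modulo $\nu$. Move the lines of the sides $b_i$ with $i$ odd outward by the same small amount. Let $a_i$ again be the common perpendicular of the lines of $b_{i-1}$ and $b_i$.

This gives a convex right-angled polygon $P$. Its symmetries permute the sides $a_i$ transitively, so these have equal length. Its orientation-preserving symmetries are exactly the rotations $R_s$ about $O$ through $2\pi s/\nu$ with $s$ even.

*An isohedral tiling.* Write a residue modulo $\nu$ with binary digits in positions $0,\dots,M-1$. Define an involution $\pi$ that fixes digit $1$ and swaps the following pairs of positions:

- $(0,2),(3,4),(5,6),\dots,(M-2,M-1)$, if digit $1$ is zero;
- $(2,3),(4,5),\dots,(M-3,M-2)$, if digit $1$ is one.

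Then, for $3\le u<M$,
$$i\equiv i'\pmod{2^u}\quad\Longrightarrow\quad\pi(i)\equiv\pi(i')\pmod{2^{u-1}}.\tag{8.1}$$

Let $\rho_i$ be the reflection in $b_i$. Let $\gamma_i$ be the orientation-preserving isometry that takes $a_{\pi(i)}$ onto $a_i$ and takes $P$ to the other side of $a_i$. We have $\gamma_{\pi(i)}=\gamma_i^{-1}$ and $\rho_i\gamma_i=\gamma_i\rho_{\pi(i)-1}$, so four copies of $P$ close up at each vertex. By Poincaré's polygon theorem, the images of $P$ under the group generated by these side pairings form an isohedral edge-to-edge tiling $\mathcal T$.

For even $s$,
$$R_s\rho_i=\rho_{i+s}R_s,\qquad R_s\gamma_i=\gamma_{i+s}R_{s'},\quad\text{where }s'=\pi(i+s)-\pi(i).\tag{8.2}$$
The second identity holds provided $s'$ is even.

Every tile of $C_k(P)$ is the image of $P$ under a word of length at most $2k$. By (8.1) and (8.2), the half-turn $R=R_{2^{2k+2}}$ takes all such tiles to tiles. Hence $R\in S_k(P)$.

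However, $R$ does not preserve $\mathcal T$. Suppose that $R_s$ preserves $\mathcal T$, where $s=2^u$ and $2\le u<M$. Then $\gamma_{i+s}^{-1}R_s\gamma_i$ preserves both $\mathcal T$ and $P$, and shifts the sides of $P$ by $s'$. For $u\ge3$, take $i=0$ if $u$ is even and $i=2$ if $u$ is odd. This gives $s'=2^{u-1}$, so we can descend to $u=2$. There $i=0$ gives $s'=1$, and $P$ has no such symmetry.

*Regluing.* The distinct tilings $\mathcal T$ and $\mathcal T'=R\mathcal T$ share the $k$-th corona of $P$. Both are invariant under $\Delta=\langle\rho_{-1},\rho_0\rangle$. The tiles in $\Delta P$ cover one side of the line $l$ through $a_0$, and the two tilings share the $k$-th coronas of all these tiles.

Let $\mathcal U$ agree with $\mathcal T$ on that side of $l$, and with $\mathcal T'$ on the other side. Every chain of tiles that crosses $l$ contains a tile of $\Delta P$. So every $k$-th corona of $\mathcal U$ is a $k$-th corona of $\mathcal T$ or of $\mathcal T'$. Thus $\mathcal U$ has $N(k)=1$.

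Suppose that $\mathcal U$ is isohedral. It shares arbitrarily large coronas with $\mathcal T$, and $P$ has finitely many symmetries. Hence $\mathcal U$ is congruent to $\mathcal T$.

The chain $S_j(P)$ of $\mathcal T$ is eventually equal to the stabilizer of $P$ in the symmetry group of $\mathcal T$. So two congruent copies of $\mathcal T$ that share a sufficiently large corona coincide. This gives $\mathcal T=\mathcal U=\mathcal T'$, a contradiction. ∎
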